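# The flooding time of mobile geometric networks, up to constant factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ nodes perform independent random walks with move radius $\rho$ in a square of area $n$, and communicate within distance $r$. Clementi, Pasquale and Silvestri proved that flooding takes $O(\sqrt n/\rho+\log n)$ steps when $r$ exceeds a large constant and $\rho\ge c\sqrt{\log n}$. We determine the flooding time up to a constant factor for every $r$ when $\rho$ is bounded away from zero, and for every $\rho$ when $r$ is below a small constant. The result holds in all dimensions $d\ge2$. It also removes the polylogarithmic gaps in the known bounds for sparse random walkers on a grid.

## 1. Introduction

### The model

Fix $d\ge2$, and let
$$0<\rho,r\le n^{1/d},\qquad 0\le\epsilon\le\min\{1,\rho,2r\}.$$
If $\epsilon>0$, put $N=\epsilon\lfloor n^{1/d}/\epsilon\rfloor$ and $Q=[0,N]^d\cap\epsilon\mathbb Z^d$. If $\epsilon=0$, put $N=n^{1/d}$ and $Q=[0,N]^d$. The condition $r\ge\epsilon/2$ loses nothing, since all radii below $\epsilon$ give the same process.

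The nodes move independently. In each step a node jumps to a uniform point of $Q$ within distance $\rho$ of its position. Each node starts in the stationary distribution, and $X^u_t$ denotes the position of node $u$ at time $t$. Two nodes *meet* when their distance is at most $r$.

A fixed source is informed at time $0$. At time $t\ge1$, every node that meets a node informed by time $t-1$ becomes informed. The *flooding time* $T$ is the first time at which all nodes are informed. For $d=2$ and $\epsilon>0$ this is the model of [1].

### Previous results

- Clementi, Pasquale and Silvestri [1] proved $T=O(\sqrt n/\rho+\log n)$ for $d=2$, $r\ge r_0$ and $\rho\ge c\sqrt{\log n}$. They asked to close the gap with the lower bound for large $\rho$, and to treat $\rho,r<\sqrt{\log n}$.
- Clementi, Monti, Pasquale and Silvestri [2] proved $T=O(\sqrt n/r+\log\log r)$ for $r\ge c\sqrt{\log n}$, and $T=\Omega(\sqrt n/(\rho+r))$.
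- For $k$ walkers on a planar grid with $V$ sites, Pettarin, Pietracaprina, Pucci and Upfal [3] obtained the order $V/\sqrt k$ up to polylogarithmic factors. Lam, Liu, Mitzenmacher, Sun and Wang [4] treated higher dimensions, also up to polylogarithmic factors.
- For lattice walks at a *fixed* density, Kesten and Sidoravicius [5] proved linear spread. Gracar and Stauffer [6] proved that the flooding time of a torus has the order of its side length. These multiscale arguments do not identify the dependence on the density.
- Fukushima and Kubota [7] recently found the order of the low-density speed in the frog model, where uninformed particles do not move. It has the same logarithmic correction as in Corollary 2 below.
- For Brownian nodes with instantaneous relaying, broadcast above the percolation threshold is treated in [8, 9]. The subcritical bounds in [9], for a more general class of motions, are polynomially far apart.

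### New results

For $r\le1$ define
$$a=\frac{r^2}{\rho^2},\qquad \lambda=\begin{cases}\log(e/r),&d=2,\\ 1,&d\ge3,\end{cases}\qquad \tau=\frac{1+a\lambda}{r^d}.$$
Note that $\tau\ge1$ and $\rho^2\tau\ge1$. Informally, $\tau$ is the time a node needs to meet a new node. Put
$$F=\begin{cases}\dfrac{N\sqrt\tau}{\rho}+\tau\log n,& r\le1,\\[3mm] \dfrac{N}{\rho+r}+\dfrac{\log n}{\log(1+r)},& r>1.\end{cases}$$

**Theorem 1.** There are $r_*\in(0,1)$ and $c,C,n_0>0$, depending only on $d$, such that the following holds for $n\ge n_0$. If $r\le r_*$ or $\rho\ge r_*$, then
$$\mathbf P(T>CF)\le Cn^{-8},\qquad \mathbf P(T<cF)\le Cn^{-1/2}.$$
The upper bound holds for all sources simultaneously, and it holds for every $\rho$ when $r\le1$. For $r\le r_*$, the lower bound holds even if the message crosses connected components instantaneously.

The parameters may depend on $n$ arbitrarily. In the plane the theorem gives the following orders.

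| Range | Order of $T$ |
|---|---|
| $1\le r\le\rho$ | $\sqrt n/\rho+\log n/\log(1+r)$ |
| $1\le\rho\le r$ | $\sqrt n/r$ |
| $r\le1$ and $r\sqrt{\log(e/r)}\le\rho$ | $\sqrt n/(\rho r)+(\log n)/r^2$ |
| $r\le r_*$ and $\rho\le r\sqrt{\log(e/r)}$ | $\big(\sqrt{n\log(e/r)}+\log(e/r)\log n\big)/\rho^2$ |

Thus the hypothesis $\rho\ge c\sqrt{\log n}$ of [1] can be replaced by $\rho\ge1$, and the correct additive term is $\log n/\log(1+r)$. The upper bound is extended to arbitrarily small $r$ and $\rho$. The only range in which we do not determine the order is $\rho<r_*<r$, which contains the static percolation transition. There, monotonicity in $r$ gives $T=O(N/\rho^2)$.

**Corollary 2.** Let $k$ stationary lazy walkers on $\{0,\dots,m\}^d$ communicate when they share a site, where $n_0\le k\le V:=m^d$. The walk may be the one above with $\rho=\epsilon$, or the one in [3]. With probability $1-O(k^{-1/2})$,
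$$T\asymp\begin{cases}V\sqrt{\dfrac{\log(2V/k)}{k}}+\dfrac Vk\log\dfrac{2V}{k}\,\log k,&d=2,\\[3mm] m\sqrt{V/k}+\dfrac Vk\log k,&d\ge3.\end{cases}$$

This is Theorem 1 with $n=k$, $\epsilon=\rho=k^{1/d}/m$ and $r=\epsilon/2$. The walk in [3] differs from ours only at the boundary, and Section 2 covers both.

### Method

The main difficulty is that the node configuration decorrelates slowly in time. We relay the message along a two-dimensional strip in space-time that advances at constant speed. Nodes move diffusively, so a constant fraction of the nodes at any place in the strip have never visited it before. These nodes generate an independent oriented percolation. This replaces multiscale analysis and is uniform in all parameters.

Several ingredients have precedents. Splitting Poisson trajectories according to where they are first seen appears in [9, 10]. Spreading along Lipschitz structures is used in [6], and our path count is that of [11]. Section 5 follows the three phases of [1]. Sums over transmission chains are used in [5, 12].

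## 2. Random walk estimates

Constants $c,C$ depend only on $d$ and may change from line to line. Throughout, $n$ is large. An event is *negligible* if its probability is $O(n^{-b})$ for every $b$, uniformly in the parameters.

Let $\mu$ be Lebesgue measure if $\epsilon=0$, and $\epsilon^d$ times counting measure otherwise. Let $B(x,s)$ be the closed ball intersected with $Q$. Then $\mu(B(x,s))\asymp s^d$ for $x\in Q$ and $\epsilon/2\le s\le2N$. The same holds for all $x\in[0,N]^d$ if also $s\ge d\epsilon$.

Let $\nu$ be $n$ times the stationary distribution, whose $\mu$-density is proportional to $\mu(B(x,\rho))$. Let $p_t$ be the transition density with respect to $\nu$. We use only three properties of the walk.

- **(W1)** $\nu\asymp\mu$, the kernel $p_1$ is symmetric, and $p_1(x,y)\asymp\rho^{-d}\mathbf 1\{|x-y|\le\rho\}$.
- **(W2)** At distance at least $\rho$ from the boundary, a step has the law of a step of the *free* walk on $\mathbb R^d$ or $\epsilon\mathbb Z^d$.
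- **(W3)** A coordinate with current value $z$ has mean increment $\ge0$ if $z\le N-\rho$, and $\le0$ if $z\ge\rho$.

For (W3), condition on the other coordinates of the next position. The remaining coordinate is uniform on an interval centred at $z$, of radius at most $\rho$, truncated to $[0,N]$. The walk of [3], which moves to each neighbour with probability $1/5$ and otherwise stays put, also satisfies (W1)–(W3).

Put $R_t=\min\{\rho\sqrt t,N\}$. The following estimates are of a standard kind. We prove them because we need uniformity in $\epsilon$ and up to the boundary.

**Lemma 3.** For $x,y\in Q$ and $t\ge1$:

1. $p_t(x,y)\le CR_t^{-d}$.
2. $\mathbf P_x(\max_{s\le t}|X_s-x|\ge b\rho\sqrt t)\le Ce^{-cb}$ for all $b>0$.
3. For every $K$ there are $c_K,t(K)>0$ such that $p_t(x,y)\ge c_KR_t^{-d}$ whenever $t\ge t(K)$ and $|x-y|\le K\rho\sqrt t$.

*Proof.* (1) We use Nash's method. Partition $Q$ into a grid of tiles of measure $\asymp\rho^d$, so that points in equal or face-adjacent tiles are within distance $\rho$. Use single sites if $\epsilon\ge\rho/(10d)$, and otherwise cubes with side between $\rho/(4d)$ and $\rho/(2d)$. For such pairs of points, $p_2\ge c\rho^{-d}$.

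With $P$ the transition operator and norms taken with respect to $\nu$, put
$$\mathcal E(f)=\|f\|_2^2-\|Pf\|_2^2=\tfrac12\iint(f(x)-f(y))^2p_2(x,y)\,d\nu\,d\nu .$$
For $\rho\le R\le N$, group the tiles into boxes with $\asymp R/\rho$ tiles per side. The form $\mathcal E$ controls the variances within tiles and the squared differences of adjacent tile averages. A grid graph with sides of order $k$ has spectral gap at least $c/k^2$. Applying this in each box gives
$$\|f\|_2^2\le C_0\big((R/\rho)^2\mathcal E(f)+R^{-d}\|f\|_1^2\big).$$

The sequence $u_t=\|p_t(x,\cdot)\|_2^2$ is nonincreasing, and $u_1\le C\rho^{-d}$. While $u_t\ge2C_0R^{-d}$, the inequality gives $u_{t+1}\le(1-\rho^2/(2C_0R^2))u_t$. Apply this successively with $R=2^j\rho\le N$. Stage $j$ takes $O(4^j)$ steps, so $u_t\le CR_t^{-d}$. The semigroup property and Cauchy–Schwarz give (1).

(2) This is trivial if $N<2\rho$. Otherwise let $Z_s$ be one coordinate, and choose $z_0\in[\rho,N-\rho]$ within $\rho$ of $Z_0$. By (W3), the drift never points away from $z_0$. For $|h|\le1$,
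$$\cosh(u+h)\le(1+2h^2)\cosh u+h\sinh u.$$
Hence $e^{-2s/t}\cosh\big((Z_s-z_0)/(\rho\sqrt t)\big)$ is a supermartingale in $s$. Apply the maximal inequality to each coordinate.

(3) *The free walk.* Let $q_s$ be its $\mu$-density, and rescale temporarily so that $\rho=1$. Its step is symmetric and bounded, with covariance a multiple of order one of the identity. Consider its characteristic function $\varphi$ on $[-\pi/\epsilon,\pi/\epsilon]^d$, or on $\mathbb R^d$ if $\epsilon=0$. Plancherel gives $\int|\varphi|^2\le C$. Since $q_2\ge c$ on the unit ball,
$$1-|\varphi(\xi)|^2\ge c\int_{|z|\le1}(1-\cos\xi\cdot z)\,d\mu(z)\ge c\min\{|\xi|^2,1\}.$$
For the last step, use the points $\epsilon e_i$ if $\epsilon\ge1/(10d)$, and otherwise integrate over an inscribed cube.

In the Fourier inversion formula for $q_s$, the range $|\xi|>b/\sqrt s$ therefore contributes at most $Cs^{-d/2}e^{-cb^2}+Ce^{-cs}$. Taylor expansion on the remaining range gives the local limit theorem uniformly in $\epsilon$. In the original units, for $s$ above a constant,
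$$\sup q_s\le C(\rho\sqrt s)^{-d},\qquad q_s(z)\ge c(\rho\sqrt s)^{-d}\quad\text{for }|z|\le\rho\sqrt s.$$

*The interior.* Suppose $x,y$ are at distance at least $b\rho\sqrt s$ from the boundary. Free paths from $x$ to $y$ that come within $\rho$ of the boundary during their first half contribute at most $Ce^{-cb}(\rho\sqrt s)^{-d}$ to $q_s(y-x)$. This follows from Azuma's maximal inequality and the bound on $\sup q$. By reversal, the same holds for the second half. Fix $b$ large. By (W2), for such $x,y$ and large $s$,
$$p_s(x,y)\ge c(\rho\sqrt s)^{-d}\qquad\text{if }|x-y|\le\rho\sqrt s.\tag{2.1}$$

*The case $\rho\sqrt t\le N$.* Let $u=\lfloor t/3\rfloor$. Let $D_x$ consist of the points of $B(x,b'\rho\sqrt t)$ at distance at least $\delta\rho\sqrt t$ from the boundary. By (1) and (2),
$$\mathbf P_x(X_u\notin D_x)\le Ce^{-cb'}+C(b')^{d-1}(\delta+t^{-1/2})\le\tfrac12$$
for suitable constants $b',\delta$ and large $t$.

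For $x'\in D_x$ and $y'\in D_y$, the segment $[x',y']$ has length at most $(K+2b')\rho\sqrt t$ and stays at distance at least $\delta\rho\sqrt t$ from the boundary. Divide it into $k$ equal pieces, and put balls of radius $\rho\sqrt{t/k}/8$ at the division points. Divide $t-2u$ into $k$ nearly equal periods. If $k=k(K)$ and then $t$ are large, (2.1) applies between consecutive balls. Integrating over the balls gives $p_{t-2u}(x',y')\ge c_K(\rho\sqrt t)^{-d}$. Now integrate over $x'$ and $y'$, using the symmetry of $p_u$.

*The case $\rho\sqrt t>N$.* If $N/\rho$ exceeds a large constant, the previous case with $K=2\sqrt d$ gives a lower bound $cN^{-d}$ for all pairs at time $\lfloor N^2/\rho^2\rfloor$. Otherwise there are boundedly many tiles, and (W1) gives such a bound at a bounded time. A lower bound valid for all pairs persists at all later times. ∎

## 3. Lower bounds

### Small transmission radius

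Let $\delta>0$ be a small constant. We choose $r_*\le\sqrt\delta$ afterwards and assume $r\le r_*$. Put
$$s=\lceil\delta\tau\rceil\le2\delta\tau,\qquad \ell=\rho\sqrt s,\qquad\theta=c_0/\ell,\qquad\alpha=2/s.$$
By Lemma 3(2), we can fix $c_0\in(0,1]$, independently of $\delta$, so that $\mathbf E_x\exp(\theta\max_{t\le s}|X_t-x|)\le e$. The Markov property then gives
$$\mathbf E_xe^{\theta|X_t-x|}\le e^{1+t/s}.\tag{3.1}$$
Also $\theta r\le1$, since $\ell^2\ge\delta\ge r^2$.

**Lemma 4.** The constants $\delta$ and $r_*$ can be chosen so that the following holds. Let $X$ start at any $x\in Q$, let $Y$ be an independent stationary walk, and let $\sigma\ge0$ be their first meeting time. Then
$$\mathbf E\,e^{-\alpha\sigma+\theta|Y_\sigma-x|}\le\frac1{2n}.$$

*Proof.* The time $\sigma$ is almost surely finite, by Lemma 3(3). By stationarity of $Y$ and (3.1),
$$\Sigma:=\mathbf E\sum_{t\ge0}e^{-\alpha t+\theta|X_t-x|}\mathbf 1\{|X_t-Y_t|\le r\}\le Csr^d/n .$$
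The strong Markov property and the triangle inequality give $\Sigma\ge g\,\mathbf Ee^{-\alpha\sigma+\theta|X_\sigma-x|}$, where
$$g=\inf_{|x'-y'|\le r}\mathbf E_{x',y'}\sum_{t\ge0}e^{-\alpha t-\theta|X_t-x'|}\mathbf 1\{|X_t-Y_t|\le r\}.$$

Let $t_1=\lceil\max\{t(3),a,1\}\rceil$ and $t_1\le t\le s$, so that $r\le\rho\sqrt t$. By Lemma 3(3), $|X_t-x'|\le\rho\sqrt t$ with probability at least $c$. On this event the exponential weight is at least $e^{-3}$, and $B(X_t,r)\subset B(y',3\rho\sqrt t)$. Applying Lemma 3(3) to $Y$, and including the term $t=0$, we get
$$g\ge1+c\sum_{t=t_1}^s(a/t)^{d/2}.$$

Since $\tau\ge r^{-2}\max\{1,a\}$, we have $s/t_1\ge c\delta r^{-2}\ge e/r$ once $r_*$ is small in terms of $\delta$. If $d=2$, the sum is at least $a\log(e/r)$. If $d\ge3$ and $a\ge1$, the terms with $t\le2t_1$ contribute at least $ca$. If $d\ge3$ and $a<1$, we use $g\ge1$. In all cases
$$g\ge c(1+a\lambda)=cr^d\tau,$$
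with $c$ independent of $\delta$. The expectation in the lemma is thus at most $e^{\theta r}\Sigma/g\le Cs/(n\tau)\le2C\delta/n$. Choose $\delta$ small. ∎

Consider a sequence $u_0,\dots,u_k$ of distinct nodes, with $u_0$ the source. Put $\sigma_0=0$, and let $\sigma_j$ be the first time $t\ge\sigma_{j-1}$ at which $u_{j-1}$ and $u_j$ meet. With $y_j=X^{u_j}_{\sigma_j}$, give the sequence the weight
$$\exp\Big(-\alpha\sigma_k+\theta\sum_{j=1}^k|y_j-y_{j-1}|\Big).$$

The time $\sigma_j$ is a stopping time for the walks of $u_0,\dots,u_j$. Given their history up to $\sigma_j$, node $u_j$ continues as a walk from $y_j$, and $u_{j+1}$ is an independent stationary walk. By Lemma 4, the expected weight is at most $(2n)^{-k}$. The total weight $\Phi$ of all sequences therefore has mean at most $2$. Hence $\Phi\le\sqrt n$ with probability at least $1-2n^{-1/2}$. Assume this event.

Every node is the end of a sequence with $\sigma_k\le T$. Indeed, along the chain that informed it, $\sigma_j$ is at most the $j$th transmission time, by induction. This remains true with instantaneous relaying. Thus $\Phi\ge ne^{-\alpha T}$, and
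$$T\ge\tfrac14s\log n\ge c\tau\log n.\tag{3.2}$$

It remains to show $T\ge csN/\ell$, since $sN/\ell\asymp N\sqrt\tau/\rho$. This follows from (3.2) unless $N/\ell\ge(16/c_0)\log n$. In that case put $T_*=c_0sN/(32\ell)$, so that $\rho\sqrt{T_*}=o(N)$.

Given $y_0$, each other node independently has probability at least $c$ of starting at distance at least $N/4$ from $y_0$ and moving at most $N/8$ up to time $T_*$. Outside a negligible event, some node does so. If $T\le T_*$, the sequence ending at that node has weight at least
$$e^{\theta N/8-\alpha T_*}=e^{c_0N/(16\ell)}\ge n.$$
This contradicts $\Phi\le\sqrt n$, and proves the lower bound for $r\le r_*$.

### The case $r,\rho\ge r_*$

At time $t$, all informed nodes are within $(\rho+r)t$ of the source's starting point. At the fixed time $\lfloor N/(5(\rho+r))\rfloor$, some node is at distance at least $N/4$ from that point, outside a negligible event. So $T\ge N/(5(\rho+r))$.

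A given sequence of $k+1$ distinct nodes has consecutive meetings at $k$ given times with probability at most $(Cr^d/n)^k$. This follows by integrating out the nodes from last to first. The expected number of nodes informed by time $t$ is therefore at most
$$\sum_k\binom tk(Cr^d)^k=(1+Cr^d)^t.$$
By Markov's inequality, $T\ge c\log n/\log(1+r)$ with probability at least $1-n^{-1/2}$.

These two bounds give $T\ge cF$. For $r_*\le r\le1$ we use that $\tau\asymp1$ and $\rho+r\asymp\rho$.

## 4. Meetings in one round

We use two large constants, $\Lambda_0$ and then $A\ge\Lambda_0$. In Sections 4 and 5, $S$ is an integer and one of the following holds.

- **(S1)** $r\le1$ and $S\ge A\tau$. Put $\beta=1$.
- **(S2)** $1\le r\le\min\{\rho,N^{1/20}\}$ and $S\ge A$. Put $\beta=r^d$.

Set
$$L=R_S,\qquad\Lambda=\Lambda_0\beta,\qquad G=Sr^d/\Lambda.$$
Then $L\ge\sqrt A\max\{1,r\}$ and $L^d\ge\Lambda$. A *round* consists of $3S$ steps. The constants $c,C,c_K,\eta,\kappa$ in this section do not depend on $\Lambda_0$ or $A$.

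**Lemma 5.** If $A$ is large in terms of $\Lambda_0$, then
$$1+\sum_{t=1}^S\sup_{x,y\in Q}\mathbf P_x(|X_t-y|\le r)\le G.$$

*Proof.* With $a=r^2/\rho^2$, let $\psi(S)=1+\sum_{t=1}^S\min\{1,(a/t)^{d/2}\}$. By Lemma 3(1), the left side is at most $C\psi(S)+CSr^d/n$. The second term is at most $G/2$, because $\Lambda=o(n)$. It therefore suffices to prove
$$\frac{\psi(S)}S\le C\,\frac{\log A}{A}\,\frac{r^d}{\beta}.$$
The left side is nonincreasing in $S$, so we may take the smallest permitted $S$.

Under (S2), $a\le1$ and $\psi(S)\le2+\log S$, which suffices. Under (S1) we need $\psi(S)\le C(1+a\lambda)\log A$. For $d\ge3$ we have $\psi(S)\le1+Ca$. For $d=2$,
$$\psi(S)\le1+a\big(1+\log^+(S/a)\big),\qquad S/a\le2Ar^{-2}\lambda(1+1/a).$$
The claim follows from $a\log(1+1/a)\le1$. ∎

Let $J=\{S+1,\dots,2S\}$. For two paths in $Q$ define
$$V(\gamma,\omega)=\#\{t\in J:|\gamma_t-\omega_t|\le r\},\qquad W=\min\{1,V/G\}.$$
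The function $W$ is symmetric and is at most the indicator that the paths meet during $J$. Its mean has two-sided bounds that are uniform over the other path.

**Lemma 6.** Fix $K$, and assume $S\ge t(K)$. Let $\gamma$ be a deterministic path, let $x\in Q$, and let $f$ be the fraction of $t\in J$ with $|\gamma_t-x|\le KL$. Then
$$c_Kf\,\Lambda/L^d\le\mathbf E_xW(\gamma,X)\le C\Lambda/L^d.$$

*Proof.* Lemma 3 gives $c_KfSr^d/L^d\le\mathbf EV\le CSr^d/L^d$. The Markov property and Lemma 5 give $\mathbf EV^2\le2G\,\mathbf EV$. Since $y-y^2/4\le\min\{1,y\}\le y$, we get $\mathbf EV/(2G)\le\mathbf EW\le\mathbf EV/G$. ∎

Only finitely many values of $K$, depending on $d$, will be used. We take $A\ge t(K)$ for all of them.

Partition the cube into congruent *cells* with side in $[L/2,L]$. Two cells are *neighbours* if their closures intersect, so each cell is its own neighbour. Fix $\eta>0$ such that every cell has $\nu$-measure at least $4\eta L^d$. Put
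$$M=\lceil L^d/\Lambda\rceil\le2L^d/\Lambda.$$

**Lemma 7.** There is $\kappa>0$ with the following property. Let $z,z'$ be neighbouring cells. Let $I,U$ be disjoint sets of nodes starting at given points of $z$, with $|I|=k\le M$ and $|U|\ge\eta L^d$. Let $Z$ count the nodes of $U$ that meet a node of $I$ during $J$ and are in $z'$ at time $3S$. Then
$$\mathbf Ee^{-Z/\Lambda}\le e^{-\kappa k}.$$

*Proof.* We may assume $|U|=\lceil\eta L^d\rceil$. Let $\chi$ be the sum of the path laws of the nodes of $U$. By Lemma 3(3), there is $c_1>0$ with $\mathbf P_x(X_t\in z,\ X_{3S}\in z')\ge2c_1$ for $x\in z$ and $t\in J$.

Let $E$ be the set of paths that end in $z'$ and are in $z$ for at least $c_1S$ times of $J$. Averaging over $t$ gives $\mathbf P_x(E)\ge c_1$. Hence $\chi(E)\ge cL^d$.

Reveal the paths $\gamma_1,\dots,\gamma_k$ of $I$ one at a time, and put
$$m_i=\int_E\prod_{j\le i}\big(1-W(\gamma_j,\omega)\big)\,\chi(d\omega).$$
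The upper bound of Lemma 6, with $\gamma_i$ fixed, gives $0\le m_{i-1}-m_i\le C\Lambda$. The lower bound, with $\omega\in E$ fixed, gives
$$\mathbf E[m_{i-1}-m_i\mid\gamma_1,\dots,\gamma_{i-1}]\ge c\Lambda L^{-d}m_{i-1}.$$

Define $\xi_i=(m_{i-1}-m_i)/\Lambda$ if $m_{i-1}\ge m_0/2$, and $\xi_i=1$ otherwise. Then $0\le\xi_i\le C$, and each $\xi_i$ has conditional mean at least $c$. Moreover,
$$(m_0-m_k)/\Lambda\ge c'\sum_i\xi_i .$$
Indeed, if the second alternative never occurs, this holds with $c'=1$. If it occurs, then $m_0-m_k\ge m_0/2\ge c\Lambda k$.

Given all the $\gamma_i$, the variable $Z$ is a sum of independent indicators with mean at least $m_0-m_k$. Since $1-e^{-1/\Lambda}\ge1/(2\Lambda)$,
$$\mathbf Ee^{-Z/\Lambda}\le\mathbf Ee^{-(m_0-m_k)/(2\Lambda)}\le\mathbf Ee^{-(c'/2)\sum\xi_i}\le e^{-\kappa k}.$$
The last step uses successive conditioning and convexity of the exponential on $[0,C]$. ∎

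From now on $\Lambda_0\ge\max\{2/\eta,4/\kappa\}$. Thus $M\le\eta L^d$, $M\le\kappa L^d/2$ and $\kappa\Lambda/2\ge1+\beta$.

## 5. Flooding at a coarse scale

Write $(u,t)\to(v,t')$ if a message given to $u$ at time $t$ reaches $v$ by time $t'$. Put $D=N^{2/3}$.

**Proposition 8.** Assume (S1) or (S2), and $L\ge N^{1/10}$. Fix nodes $u,v$ and a time $t$. Outside an event of probability $O(n^{-10})$:

- **(A)** $(u,t)\to\big(v,\ t+CS\,(N/L+\log n/\log(1+\beta))\big)$.
- **(B)** If $L\le2N^{1/10}$ and $|X^u_t-X^v_t|\le D$, then $(u,t)\to(v,\ t+15SD/L)$.

*Proof.* By stationarity, take $t=0$. Round $j$ consists of the steps in $(3Sj,3S(j+1)]$. Let $I_0=\{u\}$, and obtain $I_{j+1}$ from $I_j$ by adding the nodes that meet a member of $I_j$ in round $j$. All nodes of $I_j$ are informed at the start of round $j$.

Call a round *dense* if every cell contains at least $2\eta L^d$ nodes at its start. By Chernoff's bound, the first $n$ rounds are dense outside a negligible event. We use no later rounds. We do not condition on this event: each estimate below is conditional only on the past of the round concerned.

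Call a cell *seeded* in round $j$ if it contains at least $M$ nodes of $I_j$ at the start of the round. Call it *rich* if it contains at least $\kappa L^d/2$ such nodes. Rich cells are seeded. Put
$$h=1+\lceil\log n/\log(1+\beta)\rceil,\qquad H=C_2h,$$
where $C_2$ is a large integer constant. Note that $\beta h\ge\log n$.

*Growth.* Call a round *active* if it is dense and no cell is seeded. In an active round $j$, apply Lemma 7 in every cell, with $z'=z$, with $I$ the nodes of $I_j$ in that cell, and with $U$ the other nodes there. Different cells use disjoint sets of nodes, so their counts are independent. Multiplying the bounds and applying Markov's inequality gives
$$\mathbf P\big(|I_{j+1}|<(1+\beta)|I_j|\ \big|\ \text{past}\big)\le e^{-\kappa|I_j|/2}.\tag{5.1}$$

There is also a constant $c_2\in(0,1]$ such that, in a dense round,
$$\mathbf P\big(|I_{j+1}|<c_2\beta\ \big|\ \text{past}\big)\le e^{-c\beta}.\tag{5.2}$$
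This is trivial under (S1). Under (S2), condition on the position $y$ of $u$ after $S$ steps of the round. At least $\eta L^d$ other nodes start the round in the cell of $y$. Each is independently within $r$ of $y$ after $S$ steps with probability at least $c\beta/L^d$. Chernoff's bound gives (5.2).

Call an active round a *success* if either $|I_j|<c_2\beta\le|I_{j+1}|$, or $|I_j|\ge c_2\beta$ and $|I_{j+1}|\ge(1+\beta)|I_j|$. By (5.1) and (5.2), an active round fails with conditional probability at most $e^{-c\beta}$. There can be at most $h$ successes. So the probability that the first $H$ rounds are all active is at most
$$\binom Hhe^{-c\beta(H-h)}\le(eC_2)^he^{-c\beta(C_2-1)h}\le n^{-10}$$
for large $C_2$. Hence, outside an event of probability $O(n^{-10})$, some cell $z_0$ is seeded in a round $j_0<H$.

*Spreading.* Suppose a cell is seeded in a dense round. Apply Lemma 7 with $M$ of its nodes from $I_j$, and let $U$ be all its other nodes, informed or not. A given neighbour is rich in the next round except with probability $e^{-\kappa M/2}$. Since $M\ge N^{d/20}/\Lambda_0$, the union of all these failures is negligible. Consequently, in each round $j>H$ that we use, all cells within $j-H$ neighbour steps of $z_0$ are rich.

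*Reaching $v$.* Call round $j$ a *miss* if $v\notin I_{j+1}$ although every cell visited by $v$ in the round is rich in round $j$. Condition on the past, with $v\notin I_j$, and on the path $\gamma$ of $v$ in the round. If all cells visited by $\gamma$ are rich, summing Lemma 6 over their nodes gives
$$\sum_{w\in I_j}\mathbf EW(\gamma,X^w)\ge c\Lambda.$$
The nodes of $I_j$ move independently, so a miss has conditional probability at most $e^{-c\Lambda}$. For large $C_2$, any $H$ prescribed rounds are all misses with probability at most $n^{-10}$.

All cells are rich from round $H+\lceil N/L\rceil$ onwards. Another $H$ rounds give (A).

For (B), consider the first $k=\lfloor5D/L\rfloor$ rounds. Here $\rho\sqrt{3Sk}=O(N^{23/60})$. By Lemma 3(2), outside a negligible event, no node moves farther than $N^{2/5}$ from its starting point during these rounds. All members of $I_H$ then stay within $O(HN^{2/5})=o(D)$ of $X_0^u$. So every cell visited by $v$ is within $4D/L+1$ neighbour steps of $z_0$. These cells are rich in the last $H$ of the $k$ rounds, which proves (B). ∎

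## 6. Relaying along a moving strip

We now treat small spatial scales. Let $C_1\ge16$ be a large constant, chosen after $A$ and $r_*$. We consider two settings.

- **(R1)** $r\le1$, $S=\lceil A\tau\rceil$ and $L=\rho\sqrt S\le N^{1/10}$.
- **(R2)** $\rho\ge r_*$ and $C_1\rho\le r\le N^{1/10}$. Here we put $S=1$ and $L=r$.

**Proposition 9.** Assume (R1) or (R2). Fix a time $t$ and points $x,y\in[0,N]^d$ differing in at most one coordinate. Outside a negligible event, there are nodes $u,v$ and a time $t'\in[t,t+5SN/L]$ such that
$$|X^u_t-x|\le N^{1/5},\qquad|X^v_{t'}-y|\le N^{1/5},\qquad(u,t)\to(v,t').$$

*Proof.* Extend the trajectories to an infinite i.i.d. sequence, and keep an independent Poisson$(n/2)$ number of initial terms. Outside a negligible event, all kept trajectories belong to actual nodes. They form a Poisson process on path space with intensity $\Pi=\frac12\int\mathbf P_z\,\nu(dz)$.

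Let $e$ be a signed coordinate vector with $y=x+|y-x|e$. Let $e'$ be a perpendicular signed coordinate vector pointing from $x$ towards the farther of the two corresponding faces. For a spacing $\Delta\asymp L$ specified below, put
$$z_{ij}=x+i\Delta e+j\Delta e',\qquad0\le i\le m:=\lfloor|y-x|/\Delta\rfloor,\quad1\le j\le w:=\lceil\log^2n\rceil.$$
These points lie in the cube. The *predecessors* of site $(i,j)$ are the sites $(i-1,j')$ with $|j-j'|\le1$.

We construct times $t_i$ and **pairwise disjoint** sets of trajectories $\mathcal C_{ij}$ with two properties.

- **(P1)** $\Pi(\mathcal C_{0j})\ge4$.
- **(P2)** For every trajectory $\gamma$ in the set of a predecessor of $(i,j)$, the trajectories in $\mathcal C_{ij}$ that meet $\gamma$ during $[t_i,t_{i+1})$ have $\Pi$-measure at least $4$.

*Construction under (R1).* Take $\Delta=KL$, $t_i=t+3Si$ and $B_{ij}=B(z_{ij},L)$, where $K\ge4$ is a constant. Let $\mathcal C_{ij}$ consist of the trajectories $\omega$ satisfying:

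1. $\omega(t_i)\in B_{ij}$;
2. $\omega(t_{i'})\notin B_{i'j'}$ for all $0\le i'<i$ and all $j'$;
3. $|\omega(s)-z_{ij}|\le KL$ for $t_{i+1}\le s\le t_{i+2}$.

Conditions 1 and 2 make these sets disjoint.

Given $\omega(t_i)\in B_{ij}$ and its value, the past and future are independent. By reversibility, the reversed past is a copy of the walk. To violate condition 2 at $i'=i-k$, it must travel at least $KkL/2$ in $3Sk$ steps. By Lemma 3(2), condition 2 fails with probability at most
$$\sum_{k\ge1}Ce^{-cK\sqrt k}\le\tfrac12$$
for large $K$. Fix $K$, depending only on $d$, so that in addition a walk stays within $(K-1)L$ of its start for $3S$ steps with probability at least $1/2$.

Now let $\gamma$ be as in (P2). By its own condition 3, it stays within $3KL$ of every point of $B_{ij}$ throughout $[t_i,t_{i+1}]$. We multiply the following bounds.

- Conditions 1 and 2 have $\Pi$-measure at least $cL^d$.
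- From any point of $B_{ij}$, the walk meets $\gamma$ during $t_i+J$ with probability at least $c\Lambda/L^d$, by Lemma 6.
- At the first such meeting, the walk is within $4KL$ of every point of $B_{ij}$, and between $S$ and $2S$ steps remain until $t_{i+1}$. By Lemma 3(3), it is in $B_{ij}$ at time $t_{i+1}$ with probability at least $c$.
- It then satisfies condition 3 with probability at least $1/2$.

The product is at least $c\Lambda_0$, with $c$ independent of $\Lambda_0$ and $A$. Omitting the meeting gives $\Pi(\mathcal C_{0j})\ge cL^d\ge c\Lambda_0$. Taking $\Lambda_0$ large proves (P1) and (P2).

*Construction under (R2).* Take $\Delta=r/4$, $t_i=t+i$ and $B_{ij}=B(z_{ij},r/16)$. Let $\mathcal C_{ij}=\{\omega:\omega(t_i)\in B_{ij}\}$. Balls in the same column are disjoint, and balls $k$ columns apart are at distance at least $kr/8>k\rho$. So these sets are disjoint. Each has measure at least $cr^d\ge4$ if $C_1$ is large. At time $t_i$, a trajectory from a predecessor's set is within $\rho+r/8+\sqrt2\,r/4<r$ of every point of $B_{ij}$. This gives (P1) and (P2).

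*Exploration.* Process the sites one at a time, column by column.

- Test $(0,j)$ by looking for a kept trajectory in $\mathcal C_{0j}$.
- For $i\ge1$, test $(i,j)$ only if some predecessor has a *carrier*. Choose the first such predecessor, and look for a kept trajectory in $\mathcal C_{ij}$ that meets its carrier during $[t_i,t_{i+1})$.

If a test succeeds, choose one of the trajectories found, uniformly at random, as the carrier of the site. Call a site *closed* if it is tested and the test fails, and *open* otherwise.

The restrictions of a Poisson process to disjoint sets are independent. So, given the exploration so far, each site is closed with probability at most $e^{-4}<1/36$. Any $k$ given sites are therefore all closed with probability at most $36^{-k}$.

*An open crossing.* We use the argument of [11]. Add a row $j=0$. Consider paths that start in this row and use two kinds of step: $(0,1)$ onto a closed site, and $(\pm1,-1)$ onto any site. If such a path reaches row $w$, then so does a self-avoiding one. If the latter has $k$ steps, then $k\ge w$, and at least $k/2$ of its steps enter distinct closed sites. So row $w$ is reachable with probability at most
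$$(m+1)\sum_{k\ge w}3^k36^{-k/2}=2(m+1)2^{-w},$$
which is negligible.

Otherwise let $\phi(i)<w$ be the highest reachable row in column $i$. The diagonal steps give $|\phi(i+1)-\phi(i)|\le1$. By maximality, every site $(i,\phi(i)+1)$ is open. By induction on $i$, each of these sites is tested and has a carrier.

Trace the carriers back from column $m$ to column $0$. They meet consecutively at strictly increasing times. Let $u$ and $v$ be the first and last of them, and let $t'=t_{m+1}$. Then $(u,t)\to(v,t')$, and the two distances in the statement are $O(L\log^2n)\le N^{1/5}$. ∎

We connect these strips using Proposition 8(B). That bound has a suboptimal speed, but we need it only over short distances.

**Proposition 10.** Assume (R1) or (R2). With probability $1-O(n^{-8})$, flooding from every source finishes in $O(SN/L)$ steps.

*Proof.* Put $T_0=\lceil5SN/L\rceil$. We apply Proposition 8(B) with radius $r'=\min\{r,1\}$ and with $S'=\lceil N^{1/5}/\rho^2\rceil$. Reducing the radius can only delay the message. Since $\rho\le N^{1/10}$, the associated length $L'=\rho\sqrt{S'}$ lies in $[N^{1/10},2N^{1/10}]$.

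Condition (S1) holds for $r'$ and $S'$. Under (R1), this is because $S'\ge S$. Under (R2), it is because $S'\ge C_1^2\ge A(1+r_*^{-2})$ for large $C_1$. The time in Proposition 8(B) satisfies
$$15S'D/L'\le30N^{23/30}/\rho^2\le T_0.$$
Here we used $T_0\ge N/\rho^2$ under (R1), and $T_0\ge N^{9/10}$ with $\rho\ge r_*$ under (R2).

Consider consecutive phases $0,1,\dots,2d$, each of length $T_0$. By a union bound, the following hold together with probability $1-O(n^{-8})$.

1. No node moves farther than $N^{3/5}$ from its initial position during these phases. This follows from Lemma 3(2), since $\rho^2T_0\le6LN\le6N^{11/10}$.
2. For every phase, and all nodes $u,v$ within distance $D$ at its start, a message held by $u$ at the start reaches $v$ by the end.
3. The conclusion of Proposition 9 holds at the start of every phase, for all integer points $x,y$ of the cube that differ in at most one coordinate.

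Fix any source and target. Round their initial positions down to integer points $x_0$ and $x_d$. Join these by points $x_0,x_1,\dots,x_d$, changing one coordinate at a time.

In phase $2i-1$, property 3 gives a relay from a node $u_i$ near $x_{i-1}$ to a node $v_i$ near $x_i$. Let $v_0$ be the source and $u_{d+1}$ the target. By property 1, for $0\le i\le d$, both $v_i$ and $u_{i+1}$ remain within $O(N^{3/5})=o(D)$ of $x_i$ throughout. By property 2, the message passes from $v_i$ to $u_{i+1}$ in phase $2i$. It therefore reaches the target by time $(2d+1)T_0$. ∎

## 7. Proof of the upper bound

Whenever we use Proposition 8(A), we take a union bound over all pairs of nodes.

**The case $r\le1$.** Let $S=\lceil A\tau\rceil$ and $L=R_S$. If $L\ge N^{1/10}$, use Proposition 8(A). Otherwise use Proposition 10 under (R1). Since $SN/L\le N\sqrt S/\rho+S$, both give
$$T=O\big(N\sqrt\tau/\rho+\tau\log n\big).$$

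**The case $r>1$ and $\rho\ge r_*$.** There are four subcases.

1. *$r\le C_1\rho$ and $\rho\le N^{1/10}$.* Reduce $r$ to $1$. The previous case gives $T=O(N/\rho+\log n)=O(N/(\rho+r))$.

2. *$r\le C_1\rho$ and $\rho>N^{1/10}$.* Reduce the radius to $\min\{r,N^{1/20}\}$, and use Proposition 8(A) under (S2) with $S=\lceil A\rceil$. Since $\log(1+\beta)\ge c\log(1+r)$, this gives $T=O(F)$.

3. *$C_1\rho<r\le N^{1/10}$.* Proposition 10 under (R2) gives $T=O(N/r)$.

4. *$r>\max\{C_1\rho,N^{1/10}\}$.* Apply Chernoff's bound to a partition into cubes whose side is a small constant multiple of $r$. Outside a negligible event, every ball of radius $r/8$ centred in $[0,N]^d$ contains a node at every time up to $n$. Let $k=\lceil2\sqrt dN/r\rceil$. Given $u,v$, divide the segment from $X^u_0$ to $X^v_k$ into $k$ equal pieces. Choose a node $u_i$ within $r/8$ of the $i$th division point at time $i$, with $u_0=u$ and $u_k=v$. At time $i$, the nodes $u_{i-1}$ and $u_i$ are within $\rho+3r/4\le r$. Hence $T\le k=O(N/r)$.

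Together with Section 3, this proves Theorem 1. ∎

## References

1. A. Clementi, F. Pasquale, R. Silvestri. *MANETS: High mobility can make up for low transmission power.* arXiv:0903.0520. Journal version: IEEE/ACM Trans. Networking 21 (2013), 610–620.
2. A. Clementi, A. Monti, F. Pasquale, R. Silvestri. *Information spreading in stationary Markovian evolving graphs.* arXiv:1103.0741.
3. A. Pettarin, A. Pietracaprina, G. Pucci, E. Upfal. *Tight bounds on information dissemination in sparse mobile networks.* arXiv:1101.4609.
4. H. Lam, Z. Liu, M. Mitzenmacher, X. Sun, Y. Wang. *Information dissemination via random walks in d-dimensional space.* arXiv:1104.5268.
5. H. Kesten, V. Sidoravicius. *The spread of a rumor or infection in a moving population.* Ann. Probab. 33 (2005), 2402–2462.
6. P. Gracar, A. Stauffer. *Percolation of Lipschitz surface and tight bounds on the spread of information among mobile agents.* arXiv:1806.01140.
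7. R. Fukushima, N. Kubota. *Rate of divergence of time constant for frog model with vanishing initial density.* arXiv:2602.07763.
8. Y. Peres, A. Sinclair, P. Sousi, A. Stauffer. *Mobile geometric graphs: detection, coverage and percolation.* Probab. Theory Related Fields 156 (2013).
9. E. Srinivasan, S. Dhara, H. Honnappa. *Giants in motion: dynamic percolation and broadcasting in interacting mobile geometric graphs.* arXiv:2612.13635.
10. D. Dauvergne, A. Sly. *Spread of infections in a heterogeneous moving population.* Probab. Theory Related Fields (2023).
11. N. Dirr, P. Dondl, G. Grimmett, A. Holroyd, M. Scheutzow. *Lipschitz percolation.* Electron. Commun. Probab. 15 (2010).
12. P. Jacquet, B. Mans, G. Rodolakis. *Information propagation speed in mobile and delay tolerant networks.* arXiv:0903.1157.
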